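\documentclass[12pt]{article}
\usepackage{a4wide,times,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\M}{\mathbb M}
\newcommand{\E}{\mathsf E}
\newcommand{\NE}{\mathsf{NE}}
\newcommand{\LINH}{\mathsf{LINH}}
\newcommand{\LINSP}{\mathsf{LINSPACE}}
\newcommand{\NLINSP}{\mathsf{NLINSPACE}}
\newcommand{\FPT}{\mathsf{FPT}}
\newcommand{\AC}{\mathsf{AC}^0}
\newcommand{\para}[1]{\mathsf{para}\text{-}\mathsf{#1}}
\newcommand{\paraAC}{\mathsf{para}\text{-}\mathsf{AC}^0}
\newcommand{\ptruth}{\ensuremath{p\text{-}\Delta_0\text{-}\textsc{Truth}}}
\newcommand{\num}{\mathit{num}}
\newcommand{\BIT}{\mathit{BIT}}
\newcommand{\ONE}{\mathit{ONE}}
\newcommand{\pair}[1]{\langle #1\rangle}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

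\title{$\Delta_0$ truth and the linear time hierarchy:\\ a direct diagonalization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Chen, M\"uller and Yokoyama: four natural upper bounds on the parameterized complexity of evaluating $\Delta_0$-formulas would separate the linear time hierarchy from $\NE$, $\E$, $\NLINSP$ and $\LINSP$, respectively. The original proof passes through a circuit lower bound and completeness results for parameterized halting problems. We obtain all four implications from one diagonal argument, which needs only the classical fact that problems in the linear time hierarchy are $\Delta_0$-definable. The same argument reproves the circuit lower bound, and it removes a computability assumption from their theorem on the provability of MRDP.
\end{abstract}

\section{Introduction}

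\subsection{$\Delta_0$ truth}
How hard is it to evaluate a short bounded formula of arithmetic at a large number? Chen, M\"uller and Yokoyama~\cite{cmy} cast this question as a parameterized problem.
\begin{center}
\fbox{\begin{tabular}{rl}
\multicolumn{2}{l}{\ptruth}\\
\textit{Instance:} & a number $n$, written in unary, and a $\Delta_0$-formula $\psi(v)$.\\
\textit{Parameter:} & the length $|\psi|$.\\
\textit{Problem:} & Is $\psi(n)$ true in $\N$?
\end{tabular}}
\end{center}
They ask whether it lies in any of the classes $\para{L}\subseteq\para{NL}\subseteq\FPT\subseteq\para{NP}$. Their main theorem says that each positive answer would separate a classical complexity class from the linear time hierarchy $\LINH$.\footnote{Theorem numbers of \cite{cmy}, and our description of its proofs, refer to the arXiv version.}

\begin{theo}[{\cite[Theorem 4.3]{cmy}}]\label{thm:main}\
\begin{enumerate}\itemsep=0pt
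\item[(i)] $\ptruth\in\para{NP}$ implies $\NE\not\subseteq\LINH$.
\item[(ii)] $\ptruth\in\FPT$ implies $\E\not\subseteq\LINH$.
\item[(iii)] $\ptruth\in\para{NL}$ implies $\NLINSP\not\subseteq\LINH$.
\item[(iv)] $\ptruth\in\para{L}$ implies $\LINSP\not\subseteq\LINH$.
\end{enumerate}
\end{theo}

They derive it from an unconditional result.

\begin{theo}[{\cite[Theorem 1.5]{cmy}}]\label{thm:lower}
$\ptruth\notin\paraAC$.
\end{theo}

We give short, direct proofs of both theorems. Neither proof requires the dependence on the parameter to be computable.

\subsection{The diagonal argument}
The proof of Theorem~\ref{thm:main} in \cite{cmy}, which builds on \cite{cmy18} and is the only one we know of, has two halves. The first is Theorem~\ref{thm:lower}, proved with descriptive complexity, a nonstandard model and a self-referential sentence. The second shows that $\NE\subseteq\LINH$ would put all ``almost tally'' problems of $\para{NP}$ into $\paraAC$. This takes a reducibility based on first-order interpretations, a complete halting problem, and machines whose running time is controlled to the exact step. The space classes need a second halting problem and further bookkeeping.

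Our proof uses neither half. Read a binary string in two ways: as a formula followed by padding, and as a number. Run the assumed algorithm on this formula and this number, under a fixed limit on time or space. Because of the limit, the set $D$ of accepted strings lies in the required classical class. With enough padding the limit is never reached, so $D$ agrees with every $\Delta_0$-formula on some input. But a set in $\LINH$ has a $\Delta_0$-definition, and it disagrees everywhere with the negation of that definition.

The ingredients are old. Diagonalizing with a clock is the method of the hierarchy theorems~\cite{hs}. Ignoring instances that are small compared to their parameter is the viewpoint of Flum and Grohe~\cite{fg}. Wilkie~\cite{wil} drew a separation from an upper bound on evaluating arithmetical formulas. Paris and Dimitracopoulos~\cite{pd} applied Tarski's argument to $\Delta_0$ truth, and \cite{cmy} follows them. Mostowski~\cite{mos} adapted Tarski's argument to sufficiently large finite models, and Ko{\l}odziejczyk~\cite{kol1,kol2} used the resulting truth definitions to compare complexity classes. Our contribution is the observation that one can diagonalize against $\LINH$ directly with the assumed algorithm. The results of \cite{cmy} on halting problems are of independent interest, and we do not reprove them.

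\subsection{The MRDP theorem}
In \cite{cmy}, Theorem~\ref{thm:main} is applied to weak theories that prove the Matiyasevich--Robinson--Davis--Putnam (MRDP) theorem ``for small numbers'' (see Definition~\ref{df:small}). Theorem~5.4 there obtains the following separation for computably enumerable theories. Our argument makes that restriction unnecessary.

\begin{theo}\label{thm:mrdp}
If some set of true $\Pi_1$-sentences proves MRDP for small numbers, then $\NE\not\subseteq\LINH$.
\end{theo}

\subsection{Outline}
Section~\ref{sec:prelim} contains definitions and quoted results. The proof of Theorem~\ref{thm:main} occupies Sections~\ref{sec:diag} and~\ref{sec:upper} and quotes only Theorem~\ref{thm:wrathall}. Sections~\ref{sec:lower} and~\ref{sec:mrdp} reuse the argument for Theorems~\ref{thm:lower} and~\ref{thm:mrdp}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Classical complexity}
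Problems are subsets of $\{0,1\}^*$, machines are multitape Turing machines, and logarithms are to base~2. On inputs $x$, the classes $\E$ and $\NE$ allow time $2^{O(|x|)}$, and $\LINSP$ and $\NLINSP$ allow space $O(|x|)$; the second class of each pair is nondeterministic. The class $\LINH$ allows alternating time $O(|x|)$ with a constant number of alternations. By $\AC$ we mean its dlogtime uniform version.

We keep the notation of \cite{cmy}. The number with binary expansion $1x$ is $\num(x)$, so
\[
2^{|x|}\le\num(x)<2^{|x|+1}.
\]
The pair $\pair{x,y}$ consists of $x$ with every bit doubled, then $01$, then $y$ with every bit doubled.

\subsection{Parameterized complexity}
Instances of \ptruth\ are strings $w=\pair{1^n,y}$, and the parameter is $k=|y|$. The problem is in $\para{NP}$ if some nondeterministic machine accepts it in time $f(k)\cdot|w|^c$. It is in $\para{NL}$ if some such machine accepts it in space $f(k)+c\log|w|$. Here $c\in\N$ is a constant and $f:\N\to\N$ is computable. The deterministic versions are $\FPT$ and $\para{L}$.

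The problem is in $\paraAC$ if there are $A\in\AC$ and a computable $h:\N\to\N$ such that $A$ agrees with it on all strings $w$ with $|w|\ge h(k)$. This is the form used in \cite{cmy}. It is equivalent to the definition by circuit families for decidable problems with an $\AC$-computable parameter, such as ours~\cite[Section~3]{cf}.

\subsection{Formal arithmetic}
A \emph{$\Delta_0$-formula} is a formula in the language $\{+,\times,0,1,<\}$ all of whose quantifiers are bounded by terms. The negation of a $\Delta_0$-formula is again $\Delta_0$. We identify formulas with their binary codes. The following result is due to Wrathall~\cite{wra}, building on Bennett~\cite{ben}; see \cite[Chapter~V, Section~2]{hp} for a textbook proof.

\begin{theo}\label{thm:wrathall}
For every $Q\in\LINH$ there is a $\Delta_0$-formula $\varphi(v)$ such that for all $x\in\{0,1\}^*$:
\[
x\in Q\iff\N\models\varphi(\num(x)).
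\]
\end{theo}

This only translates machines into formulas. The proof in \cite{cmy} relies on the same translation, in three steps: from $\LINH$ to unary problems in $\AC$, then to first-order sentences, then to $\Delta_0$-formulas.

\subsection{Descriptive complexity}
This is needed only for Theorem~\ref{thm:lower}. View a nonempty string $w$ as a structure with universe $\{0,\ldots,|w|-1\}$, the order $<$, and two further relations: $\BIT(i,i')$ holds if bit $i'$ of the number $i$ is $1$, and $\ONE(i)$ holds if bit $i$ of $w$ is $1$.

\begin{theo}[\cite{bis}]\label{thm:bis}
For every $A\in\AC$ there is a first-order sentence in $<$, $\BIT$, $\ONE$ that holds in a string $w$ of length at least $2$ if and only if $w\in A$.
\end{theo}

\section{Diagonalizing against $\LINH$}

In this section we fix a criterion for lying outside $\LINH$ and a way to read strings as instances. We then prove Theorems~\ref{thm:main} and~\ref{thm:lower}, independently of each other.

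\subsection{Diagonal instances}\label{sec:diag}

\begin{lem}\label{lem:diag}
Let $D$ be a problem. Assume that for every $\Delta_0$-formula $\psi(v)$ there is a string $x$ with
\begin{equation}\label{eq:agree}
x\in D\iff\N\models\psi(\num(x)).
\end{equation}
Then $D\notin\LINH$.
\end{lem}

\begin{proof}
Otherwise choose $\varphi$ for $D$ by Theorem~\ref{thm:wrathall}. For $\psi:=\neg\varphi$, no $x$ satisfies~\eqref{eq:agree}.
\end{proof}

A string $x$ that contains a $1$ has a unique decomposition $x=y10^j$ with $j\ge0$. If $x$ contains no $1$, let $y$ be empty. Define
\[
x^*:=\pair{1^{\num(x)},y}.
\]
So for $x=\psi10^j$, the instance $x^*$ asks whether $\psi(\num(x))$ is true, and its parameter $|\psi|$ does not depend on~$j$. Since $|x^*|=2(\num(x)+1)+2|y|$, we have
\begin{equation}\label{eq:length}
2^{|x|}\le|x^*|\le2^{|x|+3}.
\end{equation}

\subsection{Upper bounds}\label{sec:upper}

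\begin{proof}[Proof of Theorem~\ref{thm:main}]
Define the \emph{cost} of a run to be the logarithm of its number of steps in cases (i) and (ii), and its work space in cases (iii) and (iv). In each case the hypothesis gives a machine $\M$ accepting \ptruth, a constant $c\in\N$ and a function $f:\N\to\N$ such that all runs of $\M$ on $w=\pair{1^n,\psi}$ have cost at most
\[
f(|\psi|)+c\log|w|.
\]
In cases (ii) and (iv), $\M$ is deterministic. Let
\[
D:=\big\{x\;\big|\;\text{$\M$ has an accepting run on $x^*$ of cost at most $(c+1)|x|$}\big\}.
\]

\noindent\textit{Claim 1.} $D$ belongs to $\NE$, $\E$, $\NLINSP$, $\LINSP$ in cases (i), (ii), (iii), (iv), respectively.

\smallskip
On input $x$, simulate $\M$ on $x^*$ and reject if the cost exceeds $(c+1)|x|$. This is deterministic if $\M$ is. In the time cases we write $x^*$ down and count the steps, which takes time $2^{O(|x|)}$ by~\eqref{eq:length}. In the space cases we store, instead of $x^*$, the position of $\M$'s input head in binary. By~\eqref{eq:length} this position has $O(|x|)$ bits, and the scanned bit of $x^*$ is computable from it and $x$ in space $O(|x|)$.

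\medskip
\noindent\textit{Claim 2.} $D\notin\LINH$.

\smallskip
Given a $\Delta_0$-formula $\psi(v)$, put $j:=f(|\psi|)+3c$ and $x:=\psi10^j$. By~\eqref{eq:length}, every run of $\M$ on $x^*$ has cost at most
\[
f(|\psi|)+c(|x|+3)\;=\;j+c|x|\;\le\;(c+1)|x|.
\]
Hence $x\in D$ if and only if $\M$ accepts $x^*$, that is, if and only if $\N\models\psi(\num(x))$. Lemma~\ref{lem:diag} gives the claim, and the two claims give the theorem.
\end{proof}

\begin{rem}
The definition of $D$ does not mention $f$, so $f$ need not be computable. Also, no computation is ever complemented: the only negation is that of a formula, in Lemma~\ref{lem:diag}. This is why the nondeterministic cases need no extra work.

One can also obtain (i) by fixing the formula in the input of $\M$. With Theorem~\ref{thm:wrathall}, this puts $\LINH$ into nondeterministic time $O(2^{c|x|})$ for a single $c$, and the nondeterministic time hierarchy theorem~\cite{sfm} applies. The proof above needs no hierarchy theorem.
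\end{rem}

\subsection{A lower bound}\label{sec:lower}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Suppose that $A\in\AC$ and $h$ witness $\ptruth\in\paraAC$, and let
\[
D:=\{x\mid x^*\in A\}.
\]
Given $\psi$, the string $x:=\psi10^{h(|\psi|)}$ has $|x^*|\ge h(|\psi|)$ by~\eqref{eq:length}, so it satisfies~\eqref{eq:agree}. By Lemma~\ref{lem:diag}, $D\notin\LINH$.

For a contradiction we show $D\in\LINH$. Choose a prenex sentence for $A$ by Theorem~\ref{thm:bis}. An alternating machine with input $x$ evaluates it in $x^*=\pair{1^n,y}$ as follows. It computes $|x^*|$ in binary. For each of the constantly many quantifiers it chooses, existentially or universally, a number below $|x^*|$. By~\eqref{eq:length}, these numbers have $O(|x|)$ bits.

It remains to evaluate constantly many atoms in time $O(|x|)$. Equalities and inequalities are clear. The atom $\ONE(i)$ is true for $i<2n$ and for $i=2n+1$, and false for $i=2n$. For larger $i$ its value is bit $\lfloor i/2\rfloor-n-1$ of $y$. This last case and the atom $\BIT$ both amount to reading a string of length $O(|x|)$ at a position given in binary. To do so, move along the string while decrementing the position. This takes time $O(|x|)$, since $m$ consecutive decrements of an $\ell$-bit counter take $O(m+\ell)$ steps.
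\end{proof}

\section{MRDP for small numbers}\label{sec:mrdp}

In this section we prove Theorem~\ref{thm:mrdp}. As in \cite{cmy}, the tool is Parikh's theorem. Recall that $I\Delta_0$, arithmetic with induction for $\Delta_0$-formulas, is axiomatized by true $\Pi_1$-sentences.

\begin{theo}[\cite{par}; see \cite{buss}]\label{thm:parikh}
Let $T$ be a set of $\Pi_1$-sentences that proves $I\Delta_0$, and let $\theta(\bar v,\bar u)$ be a $\Delta_0$-formula. If $T\vdash\forall\bar v\,\exists\bar u\,\theta$, then there is a term $r(\bar v)$ with $T\vdash\forall\bar v\,\exists\bar u{<}r(\bar v)\,\theta$.
\end{theo}

We need the notion from \cite{cmy} only for formulas with one free variable. Below, $2^v{\le}z$ is the usual $\Delta_0$-formula expressing this relation.

\begin{defn}\label{df:small}
A theory $T$ \emph{proves MRDP for small numbers} if for each $\Delta_0$-formula $\psi(v)$ there are terms $p,q$ such that
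\begin{equation}\label{eq:small}
T\vdash\ 2^v{\le}z\to\big(\psi(v)\leftrightarrow\exists\bar u\ p(v,\bar u){=}q(v,\bar u)\big).
\end{equation}
\end{defn}

\begin{proof}[Proof of Theorem~\ref{thm:mrdp}]
Let $T$ be such a set of true $\Pi_1$-sentences. We may add to it the axioms of $I\Delta_0$. Let $\M$ be the nondeterministic machine that, on input $\pair{1^n,y}$ with $y$ coding two terms $p(v,\bar u)$ and $q(v,\bar u)$, guesses numbers $\bar m$ bit by bit and accepts if $p(n,\bar m)=q(n,\bar m)$. As in Claim~1, the problem
\[
D:=\big\{x\;\big|\;\text{$\M$ has an accepting run on $x^*$ of at most $2^{3|x|}$ steps}\big\}
\]
belongs to $\NE$.

Given $\psi$, let $y$ code terms $p,q$ satisfying~\eqref{eq:small}. Since $T$ is true, $\M$ accepts $\pair{1^n,y}$ only if $\psi(n)$ holds. Conversely, apply Theorem~\ref{thm:parikh} to the formula $(2^v{\le}z\wedge\psi(v))\to p{=}q$. It gives a term $r(v,z)$ such that, whenever $\psi(n)$ holds, the equation $p(n,\bar m)=q(n,\bar m)$ has a solution with $\bar m<r(n,2^n)$. This solution has $O(n)$ bits, so with schoolbook arithmetic $\M$ has an accepting run of $O(n^2)$ steps. The hidden constants depend only on $y$ and $r$.

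For $x:=y10^j$ and $n:=\num(x)<2^{|x|+1}$, this bound is below $2^{3|x|}$ once $j$ is large enough. Then $x$ satisfies~\eqref{eq:agree}, and Lemma~\ref{lem:diag} gives $D\notin\LINH$.
\end{proof}

\end{document}
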